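\documentclass[11pt]{article}
\usepackage[left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\hat{\mathbb{G}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\hat{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hS}{\hat{\mathcal{S}}}
\newcommand{\hp}{\hat{\varphi}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\ep}{\varepsilon}
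\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A Sharp Donoho-Stark Uncertainty Principle for Kac Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Kneser-type refinement of the Donoho-Stark uncertainty principle for all unimodular Kac algebras.
It shows that such an algebra has a biprojection as soon as one nonzero element has support product less than $2$.
The number $2$ is optimal, since a Gaussian attains it on a Kac algebra without biprojections.
In particular, the qualitative uncertainty principle of Benedicks and Amrein-Berthier fails for Kac algebras.
\end{abstract}

\section{Introduction}

The uncertainty principle of Donoho and Stark \cite{DoSt} bounds from below the product of the sizes of the supports of a function and of its Fourier transform.
Tao \cite{Tao} improved it for groups of prime order, and Meshulam \cite{Mes} for finite abelian groups.
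It was extended to compact groups by Alagic and Russell \cite{AlRu}, to unimodular quantum groups by Crann and Kalantar \cite{CrKa}, and to subfactors by Jiang, Liu and Wu \cite{JLW}.
For a nonzero element $x$ of a unimodular Kac algebra it reads
$$\cS(x)\cS(\F(x))\geq 1,$$
where $\F$ is the Fourier transform and $\cS$ is the Haar trace of the range projection.

Liu and Wu \cite{LW} showed that equality holds exactly for the bi-shifts of biprojections; see \cite{JLW2} for general locally compact quantum groups.
Biprojections are the quantum version of compact open subgroups, and many Kac algebras have none.
For these algebras the theorem of Liu and Wu shows that the inequality is strict, but it does not give the right constant.

For groups the answer is known.
Benedicks \cite{Ben} and Amrein and Berthier \cite{AmBe} proved that on $\mathbb{R}^n$ the product is always infinite.
The same holds on unimodular groups without compact open subgroups \cite{Hog,ArLu}.
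The proof for groups uses that a small translation changes a support by a set of small measure.
A Kac algebra need not have small translations, and two nearby noncommuting projections may have zero intersection.

In this paper, we determine the optimal constant for the class of all unimodular Kac algebras without biprojections. It is $2$.
The lower bound comes from an inequality that holds for every unimodular Kac algebra and resembles Kneser's theorem on sumsets \cite{Kne}.
For a projection $q$ in the dual algebra, let $\sigma(q)$ be the supremum of the traces of the biprojections that stabilize a nonzero subprojection of $q$, and let $\sigma(q)=0$ if there are none (Definition \ref{sigma}).
For a finite abelian group, $\sigma(q)$ is the measure of the largest coset contained in $q$.

\begin{main}[Theorem \ref{kneser}]
Let $\G$ be a unimodular Kac algebra. If $p\in L^\infty(\G)$ and $q\in L^\infty(\hG)$ are projections of finite trace and $p\wedge q\neq0$ on $L^2(\G)$, then
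$$\varphi(p)\hp(q)\geq \dim(p\wedge q)+1-\varphi(p)\sigma(q).$$
\end{main}

\begin{main}[Corollary \ref{gap}]
For a unimodular Kac algebra $\G$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $\G$ has a biprojection;
\item[(2)] $\cS(x)\cS(\F(x))=1$ for some $x\in L^2(\G)$;
\item[(3)] $\cS(x)\cS(\F(x))<2$ for some nonzero $x\in L^2(\G)$.
\end{itemize}
\end{main}

Thus the best Donoho-Stark constant of a unimodular Kac algebra never lies strictly between $1$ and $2$.
The next theorem shows that this gap cannot be enlarged.

\begin{main}[Theorem \ref{gauss}]
There is a unimodular Kac algebra without biprojections which contains an element $x$ with $\cS(x)\cS(\F(x))=2$.
\end{main}

To prove the first theorem, we allow coefficients in a finite von Neumann algebra, so that an element has a ``number of rows'' and a ``number of columns''.
We multiply it by a free circular column and delete the rows on which the result does not vanish.
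Either the columns lost in this step are accounted for by a biprojection, or the support is twice as large as the Donoho-Stark bound requires.
Applying this to a nearly extremal element gives the inequality.

Several ideas come from earlier work.
The number $2$ was suggested by the linear forms of Kneser's theorem due to Mirandola and Z\'emor \cite{MiZe} and to Lovitz and Petrov \cite{LoPe}.
The circular column is a case of Shlyakhtenko's construction \cite{Sh} (compare \cite{Ya}), and quantum groups act on free Fock spaces as in \cite{Va}.
The commutator argument in Proposition \ref{cut} follows the proofs of absence of atoms in \cite{ChSh,MSW}.
Lemma \ref{weight} is an operator version of the reweighting of leverage scores in \cite{CLM}.

\section{Preliminaries}

Let $\N$ be a von Neumann algebra with a normal semifinite faithful trace $\tr$.
For $y$ affiliated with $\N$, we write $\cR(y)$ for its range projection and put $\cS(y)=\tr(\cR(y))=\cS(y^*)$.
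We regard the elements of $\N\cap L^2$ both as operators and as vectors in $L^2(\N)$.

We use the conventions of \cite{KV,KV03}.
As in \cite{LW}, a \emph{unimodular Kac algebra} is a locally compact quantum group $\G=(\M,\Delta,\varphi)$ whose Haar weight $\varphi$ is a trace and is both left and right invariant.
Its antipode is the unitary antipode $R$, and $\varphi R=\varphi$.
The dual $\hG=(\hM,\hD,\hp)$ is again a unimodular Kac algebra.
Both $\M=L^\infty(\G)$ and $\hM=L^\infty(\hG)$ act on $L^2(\G)$.
The multiplicative unitary $W\in\M\overline\otimes\hM$ satisfies
$$W^*(x\otimes y)=\Delta(y)(x\otimes1),\qquad \Delta(x)=W^*(1\otimes x)W,$$
$$(\Delta\otimes\iota)(W)=W_{13}W_{23},\qquad(\iota\otimes\hD)(W)=W_{13}W_{12}.$$
The map $\lambda(\omega)=(\omega\otimes\iota)(W)$ is an injective contractive homomorphism of the convolution algebra $\M_*$ onto a weakly dense subalgebra of $\hM$.
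If $Jx=x^*$, then $JaJ=\hat R(a)^*$ for $a\in\hM$.

The Fourier transform $\F(x)=\lambda(x\varphi)$ extends to a unitary from $L^2(\G)$ onto $L^2(\hG)$ which commutes with the action of $\hM$.
Hence, for projections $p\in\M$ and $q\in\hM$, a vector $x$ is in the range of $p\wedge q$ if and only if $\cR(x)\le p$ and $\cR(\F(x))\le q$.
Both $\F$ and $\F^{-1}$ map $L^1\cap L^2$ into $L^\infty$, and $\F(\M\cap L^1)$ is a $*$-algebra.
Put
$$\mathfrak D=\{x\in L^2(\G): \cS(x)<\infty,\ \cS(\F(x))<\infty\}.$$
This space is closed under adjoints. For $x\in\mathfrak D$, both $x$ and $\F(x)$ are in $L^1\cap L^\infty$.

For $x\in\M\cap L^1$ and $y\in \M\cap L^2$, the operator $y\F(x)$ on $L^2(\G)$ sends $z$ to $(\iota\otimes\varphi)((y\otimes R(z))\Delta(x))$.
Its Hilbert-Schmidt norm is therefore $\|(y\otimes1)\Delta(x)\|_2=\|y\|_2\|x\|_2$.
By density we obtain the standard formula
\begin{equation}\label{HS}
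\Tr(pqp)=\varphi(p)\hp(q)
\end{equation}
for projections $p\in\M$ and $q\in\hM$ of finite trace.

A \emph{biprojection} is a nonzero projection of finite trace whose Fourier transform is a multiple of a projection.
We recall its description as a group-like projection; compare \cite{LWW}.

\begin{lemma}\label{grouplike}
For a nonzero projection $B\in\M$ of finite trace, the following are equivalent:
(1) $B$ is a biprojection; (2) $B\otimes B\le\Delta(B)$; (3) $W$ fixes the vector $B\otimes B$.
In this case $\F(B)/\varphi(B)$ is a biprojection of $\hG$ of trace $1/\varphi(B)$.
\end{lemma}
\begin{proof}
Let $\omega=B\varphi/\varphi(B)$.
If (1) holds, then $\omega*\omega$ is a multiple of $\omega$, so the two states are equal. Evaluating at $B$ gives (2).
If (2) holds, then $\langle W^*(B\otimes B),B\otimes B\rangle=\varphi(B)^2$, which gives (3).
If (3) holds, then $\omega*\omega=\omega$. So $\lambda(\omega)$ is an idempotent contraction, that is, a projection.
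The last statement follows from the inversion and Plancherel formulas.
\end{proof}

\section{Main Results}

Until Corollary \ref{gap}, we fix a unimodular Kac algebra $\G$.
The biprojections that we find will all be stabilizers.

\begin{lemma}\label{stab}
Let $q\in\hM$ be a nonzero projection of finite trace, and let $s\in\hM$ be the largest projection with $q\otimes s\le\hD(q)$.
Then $\hp(s)\le\hp(q)$, and $s$ is either zero or a biprojection of $\hG$.
\end{lemma}
\begin{proof}
Let $\omega=q\hp/\hp(q)$ and $k=(\omega\otimes\iota)\hD(q)$.
Then $0\le k\le1$, $\hp(k)=\hp(q)$, and $s$ is the spectral projection of $k$ at $1$. Hence $\hp(s)\le\hp(q)$. Moreover,
$$q\otimes s\otimes s\le(\hD\otimes\iota)(q\otimes s)\le(\hD\otimes\iota)\hD(q)=(\iota\otimes\hD)\hD(q).$$
Applying $\omega$ to the first leg gives $s\otimes s\le\hD(k)\le1$, and so $s\otimes s\le\hD(s)$. Now apply Lemma \ref{grouplike} to $\hG$.
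\end{proof}

\begin{definition}\label{sigma}
A biprojection $s$ of $\hG$ \emph{stabilizes} a projection $q_0\in\hM$ if $q_0\otimes s\le\hD(q_0)$ or $s\otimes q_0\le\hD(q_0)$.
For a projection $q\in\hM$ of finite trace, $\sigma(q)$ is the supremum of $\hp(s)$ over the biprojections $s$ that stabilize some nonzero projection $q_0\le q$, with $\sup\emptyset=0$.
\end{definition}

The function $\sigma$ is increasing, and $\sigma(\hat R(q))=\sigma(q)\le\hp(q)$.
Next we introduce the algebras in which the proof takes place.

\begin{definition}
An \emph{extension} of $\G$ consists of the following data.
\begin{itemize}
\item[(1)] A von Neumann algebra $\N$ with a normal semifinite faithful trace $\tr$, and an action $\alpha:\N\to\M\overline\otimes\N$ of $\G$ such that $(\iota\otimes\tr)\alpha(y)=\tr(y)1$ for $y\geq 0$.
\item[(2)] A projection $f\in\N$ and a normal unital inclusion $\M\subset f\N f$ such that $\tr|_\M=\varphi$ and $\alpha|_\M=\Delta$. In particular, $\alpha(f)=1\otimes f$.
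\item[(3)] A normal unital representation $\pi$ of $\hM$ on $L^2(\N f)$ such that
\begin{equation}\label{pi}
\pi\big((\omega\otimes\iota)(W^*)\big)y=(\omega\otimes\iota)\alpha(y),\qquad \omega\in\M_*,\ y\in\N f\cap L^2.
\end{equation}
\end{itemize}
We put $\A=\{b\in f\N f:\alpha(b)=1\otimes b\}$, and we also write $1$ for the unit $f$ of $\A$.
\end{definition}

By \eqref{pi}, $\pi$ commutes with left and right multiplication by $\A$, and it restricts to the identity representation on $L^2(\G)$. It also satisfies
\begin{equation}\label{adj}
(\pi(a)y)^*=\pi(\hat R(a)^*)y^*,\qquad a\in\hM,\ y\in L^2(f\N f).
\end{equation}
The map $E=(\varphi\otimes\iota)\alpha$ is a normal operator-valued weight from $f\N f$ to $\A$, and $E(x)=\varphi(x)1$ for $x\in\M_+$.
Fix a unit vector $x_0\in\M\cap L^2$.

\begin{lemma}
The formula $\tau(b)=\tr(x_0^*bx_0)$ defines a normal faithful tracial state on $\A$, and $\tau\circ E=\tr$ on $(f\N f)_+$.
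\end{lemma}
\begin{proof}
Let $k,k'\in(f\N f)_+\cap L^1$ and $\nu=\langle\pi(\cdot)k,k'\rangle$. By \eqref{pi},
$$(\iota\otimes\nu)(W^*)=(\iota\otimes k'\tr)\alpha(k),\qquad (\iota\otimes\nu)(W)=(\iota\otimes k\tr)\alpha(k').$$
The antipode $R$ maps the second element to the first, and it preserves $\varphi$. Hence $\tr(k'E(k))=\tr(kE(k'))$.
Taking $k'=x_0x_0^*$ and using normality, we get $\tau\circ E=\tr$.
For $b\in\A$ we have $b^*b=E(b^*x_0x_0^*b)$. Therefore $\tau(b^*b)=\tr(b^*x_0x_0^*b)=\tau(bb^*)$, and this number vanishes only if $b=0$.
\end{proof}

Let $y\in\N f\cap L^2$.
Denote by $q(y)$ the smallest projection $q\in\hM$ with $\pi(q)y=y$.
Denote by $c(y)$ the smallest projection $b\in\A$ with $yb=y$; it is the support of $E(y^*y)\in L^1(\A)$. Put
$$\hS(y)=\hp(q(y)),\qquad \cS_r(y)=\tau(c(y)),\qquad \cS_l(y)=\cS_r(y^*),$$
the last for $y\in f\N f$ only.
For $x\in\M\cap L^2$ we have $\hS(x)=\cS(\F(x))$.
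When $\A$ is a matrix algebra, $\cS_l$ and $\cS_r$ are the normalized numbers of linearly independent rows and columns.
Note that $q(byb')\le q(y)$ for $b,b'\in\A$, and that $q(y^*)=\hat R(q(y))$ for $y\in f\N f$ by \eqref{adj}.

\begin{lemma}\label{bessel}
Let $y\in\N f\cap L^2$ and $z\in f\N f\cap L^2$, and let $(a_j)$ be an orthonormal family in $\hM\cap L^2$. Then
\begin{equation}\label{bes1}
\sum_j\|(\pi(a_j)y)z\|_2^2\le\tr(z^*E(y^*y)z).
\end{equation}
If $y\in f\N f$, then also $\sum_j\|z(\pi(a_j)y)\|_2^2\le\tr(zE(yy^*)z^*)$.
If $\cS(y)$ and $\hS(y)$ are finite, then
\begin{equation}\label{DS}
\cS_r(y)\le\cS(y)\hS(y).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that the right side of \eqref{bes1} is finite.
It is then the squared norm of $X=\alpha(y)(1\otimes z)$ in $L^2(\G)\otimes L^2(\N)$.
For $x\in\M\cap L^1$ we have $\F(x)^*=(x^*\varphi\otimes\iota)(W^*)$. So $(\pi(\F(x)^*)y)z$ is the inner product of $X$ with $x$ in the first leg.
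By Kaplansky's density theorem for Hilbert algebras \cite[Section VI.1]{Tak}, each element of $\hM\cap L^2$ is the $L^2$-limit of a bounded sequence in $\F(\M\cap L^1)$.
Hence the same description holds whenever $\F(x)\in\hM\cap L^2$, and \eqref{bes1} is Bessel's inequality.
The second inequality follows from \eqref{adj}.

For \eqref{DS}, assume $y\neq0$. Let $k=E(y^*y)$ and $y_\ep=y(k+\ep)^{-1/2}$, so that $E(y_\ep^*y_\ep)=k(k+\ep)^{-1}\le1$.
Apply \eqref{bes1} to $y_\ep$, to $z=\cR(y_\ep^*)$ and to the single vector $q(y)/\hS(y)^{1/2}$.
We get $\tau(k(k+\ep)^{-1})=\|y_\ep\|_2^2\le\hS(y)\cS(y)$. Now let $\ep\to0$.
\end{proof}

Inequality \eqref{DS} is the Donoho-Stark principle with coefficients. We will show that its left side can be replaced by $\cS_l+\cS_r$, at the cost of the term $\sigma$.

\begin{definition}
An element $Y$ of an extension is \emph{elementary} if it is a finite sum $\sum_i b_ix_ib_i'$ with $b_i,b_i'\in\A$ and $x_i\in\mathfrak D$.
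Let $\cK_Y$ be the closure of $\pi(\hM)Y$, and let $(y_j)$ be an orthonormal basis of $\cK_Y$.
For $\beta>0$, we say that $Y$ is \emph{$\beta$-flat} if the $y_j$ are bounded and $\sum_jy_jy_j^*\le\beta^{-1}$.
\end{definition}

Flatness is equivalent to $\sum_j\|zy_j\|_2^2\le\beta^{-1}\|z\|_2^2$ for all $z\in f\N f\cap L^2$, so it does not depend on the basis.
The elementary elements form a self-adjoint $\A$-bimodule on which $\cS$ and $\hS$ are finite.

Let $Y$ be elementary and $a\in\hM$.
The vectors $ax_i$ have integrable Fourier transforms, so they are bounded operators.
Hence $Z=\pi(a)Y=\sum_ib_i(ax_i)b_i'$ and $E(ZZ^*)$ are bounded. Moreover $\|Z\|_2\le C\|a\|_2$ with $C$ independent of $a$, because the $\F(x_i)$ are bounded.
Therefore
$$\hp(a\Gamma(g))=\tau(g\Gamma^*(a))=\langle g\,\pi(a)Y,Y\rangle,\qquad a\in\hM,\ g\in\A,$$
defines normal positive maps $\Gamma:\A\to\hM$ and $\Gamma^*:\hM\to\A$.
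The support of $\Gamma(1)$ is $q(Y)$, and $\Gamma^*(a^*a)=E(ZZ^*)$. For $\ep>0$ put
$$h_\ep(Y)=\Gamma^*\big((\Gamma(1)+\ep)^{-1}\big).$$
Then $\tau(h_\ep(Y))=\hp(\Gamma(1)(\Gamma(1)+\ep)^{-1})$ increases to $\hS(Y)$ as $\ep\to0$.

\begin{lemma}\label{density}
Let $Y$ be elementary, and let $(y_j)$ be an orthonormal basis of $\cK_Y$. Then $\sum_j\|y_j^*x_0\|_2^2\le\hS(Y)$.
If $h_\ep(Y)\le\beta^{-1}$ for all $\ep>0$, then $Y$ is $\beta$-flat.
\end{lemma}
\begin{proof}
Put $D=\Gamma(1)$ and $Z_\ep=\pi((D+\ep)^{-1/2})Y$, so that $E(Z_\ep Z_\ep^*)=h_\ep(Y)$.
Identify $\cK_Y$ with $L^2(\hM)q(Y)$ by the unitary $\pi(a)Y\mapsto aD^{1/2}$.
The map $T_\ep:a\mapsto\pi(a)Z_\ep$ from $L^2(\hM)$ to $\cK_Y$ becomes right multiplication by $D^{1/2}(D+\ep)^{-1/2}$.
Thus $T_\ep T_\ep^*$ increases to the identity of $\cK_Y$.
For $z\in f\N f\cap L^2$, Lemma \ref{bessel} gives
$$\sum_j\|zy_j\|_2^2=\sup_\ep\|zT_\ep\|_{\mathrm{HS}}^2\le\sup_\ep\tr(zh_\ep(Y)z^*).$$
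Both statements follow, the first with $z=x_0^*$.
\end{proof}

The next lemma records what happens when rows are deleted.

\begin{lemma}\label{delete}
Let $Y$ be elementary, and let $g\in\A_+$ have kernel projection $k\in\A$. Put $b=c(Y)-c(gY)$. Then $b$ is a projection, $\cR(Yb)\le k\wedge\cR(Y)$, and
\begin{align*}
\cS(gY)&=\cS(Y)-\tr(k\wedge\cR(Y)),\\
\cS_l(gY)&\geq\cS_l(Y)-\tau(k),\\
\cS_r(gY)&=\cS_r(Y)-\cS_r(Yb).
\end{align*}
\end{lemma}
\begin{proof}
For any projection $P\le f$, the operator $gP$ has right support $P-k\wedge P$.
Taking $P=\cR(Y)$ gives the first formula.
Taking $P=c(Y^*)$ gives the second, since $c((gY)^*)=\cR(g\,c(Y^*))$.
Finally, $c(gY)\le c(Y)$ and $gYb=0$. For $a\in\A$ we have $Yba=0$ if and only if $c(Y)ba=ba=0$, so $c(Yb)=b$.
\end{proof}

Every elementary element can be made flat by a weight whose kernel is under control.

\begin{lemma}\label{weight}
Let $Y$ be elementary and $\beta>0$. There is a $\beta$-flat elementary element $Y'$, possibly zero, with $q(Y')\le q(Y)$, $\cS(Y')\le\cS(Y)$ and
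\begin{align*}
\cS_l(Y')&\geq\cS_l(Y)-\beta\big(\hS(Y)-\hS(Y')\big),\\
\cS_r(Y')&\geq\cS_r(Y)-\hS(Y)\big(\cS(Y)-\cS(Y')\big).
\end{align*}
\end{lemma}
\begin{proof}
Starting from $g_1=1$, define
$$A_n=\big(\Gamma(g_n)+1/n\big)^{-1},\qquad g_{n+1}=\big(1+\beta\Gamma^*(A_n)\big)^{-1}.$$
By induction, $(g_n)$ decreases and $(A_n)$ increases. Let $g$ be the strong limit of $(g_n)$, and put $Y'=g^{1/2}Y$. We have
\begin{equation}\label{fix}
1-g_{n+1}=\beta g_{n+1}^{1/2}\Gamma^*(A_n)g_{n+1}^{1/2}.
\end{equation}
Since $\Gamma(g_n)$ is supported by $q(Y)$,
$$\tau(1-g_{n+1})=\beta\hp(A_n\Gamma(g_{n+1}))\le\beta\hp(A_n\Gamma(g_n))\le\beta\hS(Y).$$
Thus $\tau(1-g)\le\beta\hS(Y)$.

If $n\geq m\geq1/\ep$, then $A_n\geq(\Gamma(g_m)+\ep)^{-1}$. Insert this in \eqref{fix}, let $n\to\infty$, and then let $m\to\infty$. We obtain
$$\beta h_\ep(Y')=\beta g^{1/2}\Gamma^*\big((\Gamma(g)+\ep)^{-1}\big)g^{1/2}\le1-g.$$
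So $Y'$ is $\beta$-flat by Lemma \ref{density}.
Compressing by $\cR(g)$, taking traces and letting $\ep\to0$ gives $\beta\hS(Y')\le\tau(\cR(g)-g)$. Hence the kernel projection $k$ of $g$ satisfies
$$\tau(k)=\tau(1-g)-\tau(\cR(g)-g)\le\beta\big(\hS(Y)-\hS(Y')\big).$$
Now apply Lemma \ref{delete} to $g^{1/2}$. It gives the bound for $\cS_l$ directly.
It also gives $\cS(Yb)\le\cS(Y)-\cS(Y')$, so the bound for $\cS_r$ follows from \eqref{DS} applied to $Yb$.
\end{proof}

We now adjoin a free circular column.
Take an extension, and write $\cP$ for its corner $f\N f$. Let $t>0$, $K=L^2(\cP)$ and $\mathfrak F=\bigoplus_{n\geq1}K^{\otimes n}$. Put
$$\cH=\cH_{ee}\oplus\cH_{ef}\oplus\cH_{fe}\oplus\cH_{ff},\qquad \cH_{ee}=\mathbb{C}\Omega\oplus\mathfrak F,\quad \cH_{ef}=\cH_{fe}=\cH_{ff}=\mathfrak F,$$
where $\Omega$ is a unit vector.
Let $e$ be the projection onto $\cH_{ee}\oplus\cH_{ef}$.
The algebra $\cP$ acts by zero on $e\cH$ and on the first tensor factor of $\cH_{fe}\oplus\cH_{ff}$, so its unit is $f=1-e$.
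For $y\in\cP\cap L^2$ and $j\in\{e,f\}$, define operators from $\cH_{ej}$ to $\cH_{fj}$ by
$$\ell(y)\Omega=y,\quad\ell(y)\zeta=y\otimes\zeta,\qquad I\Omega=0,\quad I\zeta=\zeta\qquad(\zeta\in\mathfrak F),$$
and extend them by zero on $f\cH$. Put
$$u(y)=\ell(y)+\sqrt t\,yI.$$
Then $u(zy)=zu(y)$ for $z\in\cP$. Let $\N_t$ be the von Neumann algebra generated by $\cP$, $e$ and all $u(y)$.

This is Shlyakhtenko's semicircular algebra \cite{Sh} over $\cP\oplus\mathbb{C}e$, where $e$ has trace $t$, for the symmetric bimodule ${}_\cP K_{\mathbb{C}e}\oplus{}_{\mathbb{C}e}K_\cP$.
We use its basic property, which reads as follows in our notation.
\begin{quote}
The algebra $\N_t$ has a normal semifinite faithful trace which extends the trace of $\cP$ and has $\tr(e)=t$.
As a left module, $L^2(\N_t)=\cH$ with $L^2(i\N_tj)=\cH_{ij}$.
Here $e$ corresponds to $\sqrt t\,\Omega$, and $y\in\cP\cap L^2$ corresponds to $y\in K\subset\cH_{ff}$.
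\end{quote}
For a finite trace, see \cite{Sh} or \cite[Proposition 3.2]{KrVa}.
In general, apply the finite case to the $*$-algebras generated by $P\cP P$, $e$ and $u(P)$, where $P\in\cP$ is a projection of finite trace.
Their union is a Hilbert algebra with completion $\cH$ which generates $\N_t$.

\begin{lemma}\label{fock}
The algebra $\N_t$, with the projection $f$, is an extension of $\G$. Its action and its representation $\pi$ extend those of $\cP$, and
\begin{equation}\label{equiv}
(\omega\otimes\iota)\alpha(u(y))=u\big((\omega\otimes\iota)\alpha(y)\big),\qquad\omega\in\M_*.
\end{equation}
\end{lemma}
\begin{proof}
Let $U=(\iota\otimes\pi)(W)$ on $L^2(\G)\otimes K$, and give the leg $L^2(\G)$ the number $0$.
By \eqref{pi}, $U^*(x\otimes y)=\alpha(y)(x\otimes1)$, and so $U^*(1\otimes y)U=\alpha(y)$.
Let $\mathbb U$ be the unitary on $L^2(\G)\otimes\cH$ which is $U_{0n}\cdots U_{01}$ on each copy of $K^{\otimes n}$ and is trivial on $\Omega$.
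Then $(\Delta\otimes\iota)(\mathbb U)=\mathbb U_{13}\mathbb U_{23}$.
On $K^{\otimes n}$ we have $\mathbb U=(\iota\otimes\pi_n)(W)$, where $\pi_1=\pi$ and $\pi_{n+1}=(\pi\otimes\pi_n)\hD$.
These normal representations define $\pi$ on $L^2(\N_tf)=\cH_{ef}\oplus\cH_{ff}$.

Define $\alpha(z)=\mathbb U^*(1\otimes z)\mathbb U$ for operators $z$ on $\cH$.
This agrees with the given action on $\cP$, and it fixes $e$ and $I$.
Also $\alpha(\ell(y))=U_{01}^*(1\otimes\ell(y))$, whose slices are $\ell((\omega\otimes\iota)\alpha(y))$.
This proves \eqref{equiv}. It follows that $\alpha(\N_t)\subset\M\overline\otimes\N_t$, so $\alpha$ is an action.

The trace-preserving conditional expectation of $\N_t$ onto $\cP\oplus\mathbb{C}e$ is the compression to $K\oplus\mathbb{C}\Omega\subset\cH_{ff}\oplus\cH_{ee}$.
This subspace reduces $\mathbb U$. Hence the expectation commutes with $\alpha$, and $\alpha$ preserves the trace.

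Finally, both $\mathbb U^*$ and the isometry $x\otimes y\mapsto\alpha(y)(x\otimes1)$ intertwine $1\otimes z$ with $\alpha(z)$ for $z\in\N_t$.
They agree on $L^2(\G)\otimes K$, and $\N_tK$ is total in $L^2(\N_tf)$. So they agree on $L^2(\G)\otimes L^2(\N_tf)$, which gives \eqref{pi}.
\end{proof}

The maps $\tr$, $E$, $\tau$ and $\pi$ of $\N_t$ restrict to those of $\cP$.
So $q(Y)$, $\cS(Y)$, $\cS_l(Y)$ and $\cS_r(Y)$ do not change when $Y\in\cP$ is regarded as an element of $\N_t$.
The following alternative is the key step.

\begin{proposition}\label{cut}
Let $Y\neq0$ be elementary and $\beta$-flat. Let $0<\theta<1$, and put $t=\theta\beta$ and $\kappa=(1-\sqrt\theta)^{-2}$. At least one of the following holds.
\begin{itemize}
\item[(a)] There is an elementary $Y^\flat\in\N_t$ with $q(Y^\flat)\le q(Y)$, $\cS(Y^\flat)\le\cS(Y)-t$ and
$$\cS_l(Y^\flat)\geq\cS_l(Y)-\kappa t\,\hS(Y),\qquad\cS_r(Y^\flat)\geq\cS_r(Y)-t\,\sigma(q(Y)).$$
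\item[(b)] $\cS(Y)\geq2\beta(1-\kappa\theta)$.
\end{itemize}
\end{proposition}
\begin{proof}
We work in $\N_t$, and $\A$ denotes its algebra of coefficients. Let $(y_j)$ be an orthonormal basis of $\cK_Y\subset K$. Define
$$L:\cK_Y\otimes e\cH\to f\cH,\qquad L(y\otimes\zeta)=u(y)\zeta.$$
The part of $L$ coming from $\ell$ is an isometry. By flatness, the other part has norm at most $(t/\beta)^{1/2}=\sqrt\theta$.
Thus $L$ is bounded and $L^*L\geq\kappa^{-1}$.
Its range is closed, and its range projection $r$ satisfies
$$r\le\kappa LL^*=\kappa\sum_ju(y_j)u(y_j)^*\in f\N_tf.$$
Since $\mathbb U^*(1\otimes u(y))=\alpha(u(y))\mathbb U^*$, formula \eqref{equiv} gives
\begin{equation}\label{inter}
\mathbb U^*(1\otimes L)=(1\otimes L)U_{01}^*\mathbb U_{02}^*.
\end{equation}
Hence $1\otimes LL^*$ commutes with $\mathbb U$, and $r\in\A$.
For $z\in K\subset\cH_{ff}$ we have $u(y)^*z=\sqrt t\,y^*z$, because $\cH_{ef}$ has no vacuum vector. Therefore
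\begin{equation}\label{small}
\|rz\|^2\le\kappa t\sum_j\|y_j^*z\|_2^2\le\kappa\theta\|z\|_2^2,\qquad z\in K.
\end{equation}
Taking $z=x_0$ in the first inequality and using Lemma \ref{density}, we get $\tau(r)\le\kappa t\hS(Y)$.

Put $Y^\flat=(f-r)Y$ and $b=c(Y)-c(Y^\flat)$.
The operator $u(Y)=\cR(Y)u(Y)$ is bounded below on $e\cH$. So its range projection has trace $t$ and lies under $r\wedge\cR(Y)$.
Lemma \ref{delete} now gives everything in (a) except the bound for $\cS_r$, which amounts to
\begin{equation}\label{goal}
\cS_r(Yb)\le t\,\sigma(q(Y)).
\end{equation}
Since $\cR(Yb)\le r$, there is a unique $\xi=\sum_jy_j\otimes\xi_j\in\cK_Y\otimes\cH_{ef}$ with $L\xi=Yb$. We distinguish two cases.

\smallskip
\emph{Case 1: $\xi=Y\otimes d$ for some $d\in\cH_{ef}$.} We prove \eqref{goal}, and we may assume $d\neq0$.
We have $Yb=u(Y)d$, and $u(Y)^*u(Y)$ is invertible in $e\N_te$.
So $d$ is a bounded element of $e\N_tf$ with $\cS_r(d)=\cS_r(Yb)$ and $\cS(d)\le t$.

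Let $q=q(Y)$. By \eqref{inter}, the injective map $L$ on $\cK_Y\otimes\cH_{ef}$ intertwines $(\pi\otimes\pi)\hD$ with $\pi$.
Since $\pi(q)$ fixes $Yb$, the projection $(\pi\otimes\pi)\hD(q)$ fixes $Y\otimes d$.
The functional defined by $Y\otimes d$ on $\hM\overline\otimes\hM$ has support $q\otimes q(d)$, so
$$q\otimes q(d)\le\hD(q).$$
By Lemma \ref{stab}, $q(d)$ lies under a biprojection that stabilizes $q$. Thus $\hS(d)\le\sigma(q)$, and \eqref{DS} applied to $d$ gives \eqref{goal}.

\smallskip
\emph{Case 2: $\xi\notin Y\otimes\cH_{ef}$.} We prove (b).
For $i\in\{e,f\}$, let $\partial:\cH_{ie}\to\cH_{if}$ be the identity on $\mathfrak F$, with $\partial\Omega=0$.
Then $\partial$ commutes with $\cP$, and the definition of $u$ gives
$$\partial u(y)\zeta=u(y)\partial\zeta+\langle\zeta,\Omega\rangle y,\qquad\zeta\in\cH_{ee},$$
where the last $y$ is a vector in $K\subset\cH_{ff}$.
For $v\in f\N_te$, multiply $L\xi=Yb$ on the right by $v$ and apply $\partial$. We obtain
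\begin{equation}\label{der}
z_v:=\sum_j\langle\xi_jv,\Omega\rangle y_j=Y\partial(bv)-L\Big(\sum_jy_j\otimes\partial(\xi_jv)\Big).
\end{equation}
Now $\langle\xi_jv,\Omega\rangle=t^{-1/2}\langle\xi_j,v^*\rangle$, and the vectors $v^*$ are dense in $\cH_{ef}$.
By the assumption on $\xi$, we can choose $v$ so that $z_v\in\cK_Y$ is not a multiple of $Y$.

Let $P=\cR(Y^\flat)\le f-r$. By \eqref{der}, the vector $(f-r)z_v=Y^\flat\partial(bv)$ lies in $P\cH$, and so does $(f-r)Y$.
Let $z_1,z_2$ be an orthonormal basis of the span of $Y$ and $z_v$.
Then $Pz_i=(f-r)z_i$, so $\|Pz_i\|^2\geq1-\kappa\theta$ by \eqref{small}. By flatness,
$$2(1-\kappa\theta)\le\tr\big(P(z_1z_1^*+z_2z_2^*)\big)\le\beta^{-1}\tr(P)\le\beta^{-1}\cS(Y).$$
This is (b).
\end{proof}

\begin{theorem}\label{matrix}
Every elementary element $Y$ of an extension of $\G$ satisfies
$$\cS_l(Y)+\cS_r(Y)\le\cS(Y)\big(\hS(Y)+\sigma(q(Y))\big).$$
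\end{theorem}
\begin{proof}
Write $N(Y)=\cS_l(Y)+\cS_r(Y)$ and $m(Y)=\hS(Y)+\sigma(q(Y))$.
Let $C$ be the smallest constant such that $N(Y)\le C\,m(Y)\cS(Y)$ for all elementary elements of all extensions.
By \eqref{DS}, $C\le2$. Suppose that $C>1$. Choose $\theta>0$ so small that $\kappa=(1-\sqrt\theta)^{-2}$ satisfies
\begin{equation}\label{choice}
\kappa<C,\qquad(1-\theta)(1-\kappa\theta)C>1.
\end{equation}

Choose nonzero elementary elements $Y_n$ with $N(Y_n)/M_n\to C$, where $M_n=m(Y_n)\cS(Y_n)$.
Taking adjoints preserves $N$, $m$ and $\cS$, so we may assume $\cS_l(Y_n)\geq\cS_r(Y_n)$. Put
$$\beta_n=(1-\theta)\cS_l(Y_n)/m(Y_n),$$
and let $Y_n'$ be the $\beta_n$-flat element given by Lemma \ref{weight}. After passing to a subsequence,
$$\frac{\cS_l(Y_n)}{M_n}\to\rho\geq\frac C2,\qquad\frac{m(Y_n')}{m(Y_n)}\to\mu\in[0,1],\qquad\frac{\cS(Y_n')}{\cS(Y_n)}\to\nu\in[0,1].$$

We first show that $(Y_n')$ is still extremal.
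Since $\sigma$ is increasing, $\hS(Y_n)-\hS(Y_n')\le m(Y_n)-m(Y_n')$. So Lemma \ref{weight} gives
\begin{align*}
\liminf\cS_l(Y_n')/M_n&\geq\rho-(1-\theta)\rho(1-\mu)=\rho\mu+\theta\rho(1-\mu),\\
\liminf\cS_r(Y_n')/M_n&\geq\max\{0,\,C-\rho-1+\nu\}\geq\mu(C-\rho-1+\nu).
\end{align*}
Adding these inequalities, we get
$$\liminf N(Y_n')/M_n\geq C\mu\nu+\theta\rho(1-\mu)+\mu(C-1)(1-\nu).$$
On the other hand, $\limsup N(Y_n')/M_n\le C\mu\nu$ by the definition of $C$.
Therefore $\mu=\nu=1$ and $N(Y_n')/M_n\to C$. In particular, $Y_n'\neq0$ for large $n$.

Apply Proposition \ref{cut} to $Y_n'$ with $t_n=\theta\beta_n$.
We have $\beta_n/\cS(Y_n')\to(1-\theta)\rho\geq(1-\theta)C/2$. By \eqref{choice}, alternative (b) fails for large $n$.
So (a) provides elementary elements $Y_n^\flat$ with
$$N(Y_n')-\kappa t_nm(Y_n)\le N(Y_n^\flat)\le C\,m(Y_n)\big(\cS(Y_n)-t_n\big).$$
Divide by $M_n$, and note that $t_n/\cS(Y_n)$ tends to $T=\theta(1-\theta)\rho>0$.
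In the limit $C-\kappa T\le C(1-T)$, that is, $C\le\kappa$. This contradicts \eqref{choice}.
\end{proof}

\begin{theorem}\label{kneser}
Let $\G$ be a unimodular Kac algebra, and let $p\in\M$ and $q\in\hM$ be projections of finite trace with $p\wedge q\neq0$. Then
$$\dim(p\wedge q)+1\le\varphi(p)\big(\hp(q)+\sigma(q)\big).$$
\end{theorem}
\begin{proof}
Let $x_1,\dots,x_n$ be linearly independent vectors in the range of $p\wedge q$. They belong to $\mathfrak D$.
Give $M_n(\mathbb{C})$ the normalized trace and the trivial action.
Then $\N=M_n(\mathbb{C})\otimes\M$ is an extension with $f=1$ and $\A=M_n(\mathbb{C})$.
The row $Y=\sum_ie_{1i}\otimes x_i$ is elementary, and
$$\cS_l(Y)=1/n,\qquad\cS_r(Y)=1,\qquad\cS(Y)\le\varphi(p)/n,\qquad q(Y)\le q.$$
Theorem \ref{matrix} gives $n+1\le\varphi(p)(\hp(q)+\sigma(q))$.
\end{proof}

\begin{corollary}\label{gap}
Let $\G$ be a unimodular Kac algebra, and let $x\in L^2(\G)$ be nonzero.
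If $\cS(x)\cS(\F(x))<2-\ep$ with $\ep>0$, then $\G$ has a biprojection $B$ with
$$\frac1{\cS(\F(x))}\le\varphi(B)\le\frac{\cS(x)}\ep.$$
In particular, the three conditions of Main Theorem 2 are equivalent.
\end{corollary}
\begin{proof}
Take $p=\cR(x)$ and $q=\cR(\F(x))$ in Theorem \ref{kneser}. Then $\sigma(q)>\ep/\cS(x)$.
So $\hG$ has a biprojection $s$ with $\ep/\cS(x)\le\hp(s)\le\hp(q)$.
By Lemma \ref{grouplike} for $\hG$, the element $B=\F^{-1}(s)/\hp(s)$ is a biprojection of trace $1/\hp(s)$.
This also proves (3)$\Rightarrow$(1). Lemma \ref{grouplike} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial.
\end{proof}

It remains to show that the constant $2$ is optimal.
We use the bicrossed product construction \cite{VaVa}, in the coordinates of \cite{BSV}.
Let $G_1$ and $G_2$ be closed subgroups of a second countable locally compact group $G$, and suppose that all three groups are unimodular.
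Suppose also that every $g\in G$ is uniquely a product $g=g_{(1)}g_{(2)}$ with $g_{(i)}\in G_i$.
Then there is a locally compact quantum group on $L^2(G)$ with the following properties.
\begin{itemize}
\item The algebra $\M$ is the crossed product generated by $L^\infty(G_1\backslash G)$ and the right translations by $G_1$.
\item The algebra $\hM$ is the crossed product generated by $L^\infty(G/G_2)$ and the left translations by $G_2$.
\item The left Haar weights $\varphi$ and $\hp$ are the dual weights of the Haar measures on $G_1\backslash G\cong G_2$ and $G/G_2\cong G_1$.
\item The multiplicative unitary is given by $(W\xi)(g,g_{(2)}h)=\xi(gh_{(1)},h)$.
\end{itemize}
By unimodularity, the measures on the two quotients are $G$-invariant, and $\varphi$ and $\hp$ are traces.
The scaling group and the modular element are then trivial \cite{KV03}. So this quantum group is a unimodular Kac algebra.

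Let $D\subset O(2)$ be the symmetry group of the square $[-1,1]^2$, and let $j\in D$ be the rotation by $90^\circ$.
Let $D_1$ be the group of the four diagonal matrices in $D$, and let $D_2$ be generated by the exchange of the two coordinates. Put
$$v_1=(1,0),\quad v_2=\tfrac1{\sqrt2}(1,1),\quad V_i=\mathbb{R}v_i,\qquad G=\mathbb{R}^2\rtimes D,\quad G_i=V_i\rtimes D_i.$$
Every element of $D$ is uniquely a product $\gamma_1\gamma_2$ with $\gamma_i\in D_i$, and $\mathbb{R}^2=V_1\oplus\gamma_1V_2$. So the construction applies.

\begin{theorem}\label{gauss}
The unimodular Kac algebra associated with $G_1,G_2\subset G$ has no biprojection. The Gaussian
$$x(z,\gamma)=e^{-|z|^2/2}\,1_{\{j,-j\}}(\gamma),\qquad(z,\gamma)\in G,$$
satisfies $\cS(x)\cS(\F(x))=2$.
\end{theorem}
\begin{proof}
Suppose that there is a biprojection. By Lemma \ref{grouplike}, $W(\xi\otimes\xi)=\xi\otimes\xi$ for a unit vector $\xi\in L^2(G)$.
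The probability density $k=|\xi|^2$ then satisfies $k(g)k(g_{(2)}h)=k(gh_{(1)})k(h)$ almost everywhere. Integrating over $g$, we get
$$k(h)=\int_{G_2}k(sh)\,d\mu(s),$$
where $\mu$ is an absolutely continuous probability measure on $G_2$.
Let $k_1=\min\{k,1\}$. By concavity, $k_1(h)\geq\int k_1(sh)\,d\mu(s)$. The two sides have the same integral, so they are equal.
Since $L^2(G)$ is strictly convex, $k_1$ is invariant under left translation by $\mu$-almost every $s$.
Its stabilizer in $G_2$ thus has positive measure. It is therefore open and contains the noncompact group $V_2$.
This is impossible for a nonzero integrable function.

Next we construct projections $p\in\M$ and $q\in\hM$ that fix $x$.
For a line $V\subset\mathbb{R}^2$, let $P_V$ be the projection of $L^2(\mathbb{R}^2)=L^2(V)\otimes L^2(V^\perp)$ onto $e^{-s^2/2}\otimes L^2(V^\perp)$. Put
$$D_i'=\{\gamma\in D:\gamma V_i=V_i^\perp\},\qquad\text{so that}\qquad D_1'\cap D_2'=\{j,-j\}.$$

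The set $\mathbb{R}^2\times D_1'$ and the function $s=\langle z,\gamma v_1\rangle$ on it are left $G_1$-invariant.
On each component, $s$ is a coordinate along $V_1^\perp$.
Right translation by $av_1\in V_1$ sends $z$ to $z+a\gamma v_1$, so it shifts $s$ by $a$ and fixes the orthogonal coordinate.
The functions of $s$ and these shifts generate all bounded operators in the variable $s$.
Since the Gaussian is even, it follows that $P_{V_1^\perp}\otimes1_{D_1'}\in\M$.
Right translation by $-1\in D_1$ sends $(z,\gamma)$ to $(z,-\gamma)$. Hence
$$p=P_{V_1^\perp}\otimes Q\in\M,$$
where $Q$ projects $\ell^2(D)$ onto the even functions supported in $D_1'$.

Similarly, the set $\mathbb{R}^2\times D_2'$ and the function $\langle z,v_2\rangle$ on it are right $G_2$-invariant, and left translations by $V_2$ shift this coordinate. Hence
$$q=P_{V_2}\otimes1_{D_2'}\in\hM.$$
Clearly $px=qx=x$.

The range of $P_V$ has an orthonormal basis $(h_n^V)_{n\geq0}$, where $h_n^V$ is the Hermite function of degree $n$ along $V^\perp$ and of degree $0$ along $V$.
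If $V$ and $V'$ meet at the angle $\vartheta$, then $|\langle h_m^V,h_n^{V'}\rangle|=\delta_{mn}|\cos\vartheta|^n$.
The lines $V_1^\perp$ and $V_2$ meet at $45^\circ$, and $\Tr(Q1_{D_2'})=1$. By \eqref{HS},
$$\cS(x)\cS(\F(x))\le\varphi(p)\hp(q)=\Tr(pqp)=\sum_{n\geq0}2^{-n}=2.$$
Since there is no biprojection, Corollary \ref{gap} shows that equality holds.
\end{proof}

\begin{remark}
The coefficient of $\sigma$ in Theorem \ref{kneser} is optimal too.
On a cyclic group of prime order $n$, the function $\delta_0-\delta_1$ has $\varphi(p)=2$, $\hp(q)=1-1/n$ and $\sigma(q)=1/n$, so equality holds.
\end{remark}

\begin{remark}
Our proof uses exact supports, and it does not give the optimal constant in the Hirschman-Beckner uncertainty principle for Kac algebras without biprojections.
We also leave open which numbers in $(2,\infty)$ occur as the best Donoho-Stark constant of a Kac algebra.
\end{remark}

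\begin{thebibliography}{99}
\small
\bibitem{AlRu} G. Alagic and A. Russell, Uncertainty principles for compact groups, Illinois J. Math. 52 (2008).
\bibitem{AmBe} W. O. Amrein and A. M. Berthier, On support properties of $L^p$-functions and their Fourier transforms, J. Funct. Anal. 24 (1977).
\bibitem{ArLu} D. Arnal and J. Ludwig, Q.U.P. and Paley-Wiener properties of unimodular, especially nilpotent, Lie groups, Proc. Amer. Math. Soc. 125 (1997).
\bibitem{BSV} S. Baaj, G. Skandalis and S. Vaes, Non-semi-regular quantum groups coming from number theory, Comm. Math. Phys. 235 (2003).
\bibitem{Ben} M. Benedicks, On Fourier transforms of functions supported on sets of finite Lebesgue measure, J. Math. Anal. Appl. 106 (1985).
\bibitem{ChSh} I. Charlesworth and D. Shlyakhtenko, Free entropy dimension and regularity of non-commutative polynomials, J. Funct. Anal. 271 (2016).
\bibitem{CLM} M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford, Uniform sampling for matrix approximation, Proc. ITCS 2015.
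\bibitem{CrKa} J. Crann and M. Kalantar, An uncertainty principle for unimodular quantum groups, J. Math. Phys. 55 (2014).
\bibitem{DoSt} D. L. Donoho and P. B. Stark, Uncertainty principles and signal recovery, SIAM J. Appl. Math. 49 (1989).
\bibitem{Hog} J. A. Hogan, A qualitative uncertainty principle for unimodular groups of type I, Trans. Amer. Math. Soc. 340 (1993).
\bibitem{JLW} C. Jiang, Z. Liu and J. Wu, Noncommutative uncertainty principles, J. Funct. Anal. 270 (2016).
\bibitem{JLW2} C. Jiang, Z. Liu and J. Wu, Uncertainty principles for locally compact quantum groups, J. Funct. Anal. 274 (2018).
\bibitem{Kne} M. Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, Math. Z. 58 (1953).
\bibitem{KrVa} A. S. Krogager and S. Vaes, Thin II$_1$ factors with no Cartan subalgebras, arXiv:1611.02138.
\bibitem{KV} J. Kustermans and S. Vaes, Locally compact quantum groups, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).
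\bibitem{KV03} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, Math. Scand. 92 (2003).
\bibitem{LWW} Z. Liu, S. Wang and J. Wu, Young's inequality for locally compact quantum groups, J. Operator Theory 77 (2017).
\bibitem{LW} Z. Liu and J. Wu, Uncertainty principles for Kac algebras, arXiv:1606.00051.
\bibitem{LoPe} B. Lovitz and F. Petrov, A generalization of Kruskal's theorem on tensor decomposition, arXiv:2103.15633.
\bibitem{MSW} T. Mai, R. Speicher and M. Weber, Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension, Adv. Math. 304 (2017).
\bibitem{Mes} R. Meshulam, An uncertainty inequality for finite abelian groups, European J. Combin. 27 (2006).
\bibitem{MiZe} D. Mirandola and G. Z\'emor, Critical pairs for the product Singleton bound, IEEE Trans. Inform. Theory 61 (2015).
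\bibitem{Sh} D. Shlyakhtenko, $A$-valued semicircular systems, J. Funct. Anal. 166 (1999).
\bibitem{Tak} M. Takesaki, Theory of Operator Algebras II, Springer, 2003.
\bibitem{Tao} T. Tao, An uncertainty principle for cyclic groups of prime order, Math. Res. Lett. 12 (2005).
\bibitem{Va} S. Vaes, Strictly outer actions of groups and quantum groups, J. Reine Angew. Math. 578 (2005).
\bibitem{VaVa} S. Vaes and L. Vainerman, Extensions of locally compact quantum groups and the bicrossed product construction, Adv. Math. 175 (2003).
\bibitem{Ya} Z. Yang, On von Neumann algebras generated by free Poisson random weights, arXiv:2504.03087.
\end{thebibliography}

\end{document}
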